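\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Rm}{\mathbb R}
\newcommand{\Cm}{\mathbb C}
\newcommand{\Zm}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\ba}{\mathbf a}
\newcommand{\Hh}{\widehat H}
\newcommand{\per}{\mathrm{per}}
\newcommand{\aver}[1]{\langle #1\rangle}
\newcommand{\Baver}[1]{\Big\langle #1\Big\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title[The interface conductivity of irradiated graphene]{The Interface Conductivity of Irradiated Graphene and Its Cascade of Topologies}
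\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Dirac equation of irradiated graphene has no quasi-energy gap, and the invariants $1-2n(n+1)$ of its replica truncations diverge with $n$. We show that the untruncated equation nevertheless has an interface conductivity, which is independent of all details of the interface and obeys an exact bulk-interface correspondence. For any elliptical polarization and small coupling $\eps$, a state prepared during a time $T$ with $\eps^{-2n}\ll T\ll\eps^{-2n-2}$ has a conductivity close to the $n$th replica invariant. This proves, for such states, the cascade of topologies proposed heuristically by Bal and Massatt. For circular polarization and arbitrary $\eps$, we express the conductivity exactly through the density of states. Outside a discrete set of couplings, it is an infinite staircase in $T$ whose $n$th step has height asymptotic to $4n$ and is located at $T\asymp(4n/e^2\eps)^{2n}$.
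\end{abstract}

\maketitle

\section{Introduction}

When two planar insulators in different topological phases are joined, a current flows along the junction. Its value is quantized and does not respond to defects. For a continuous Hamiltonian $H$ with an interface near $y=0$, this current is measured by the conductivity
\begin{equation}\label{eq:static}
\sigma_I=\Tr\, i[H,P]\varphi'(H).
\end{equation}
Here $P=P(x)$ is smooth, vanishes near $-\infty$ and equals $1$ near $+\infty$, while $\varphi'$ has integral one and is supported in a spectral gap of both bulks. The basic example is $H=D\cdot\sigma+M(y)\sigma_3$, where $D=-i\nabla$, $\sigma=(\sigma_1,\sigma_2)$ and the $\sigma_j$ are the Pauli matrices. If $M$ passes from a negative to a positive constant, then $2\pi\sigma_I=-1$. We refer to \cite{B19,B22,B26} for the general theory.

Graphene has no mass term, and it was proposed to create one by irradiation \cite{OA}. In units in which the light has period $2\pi$, the Hamiltonian near a Dirac point is
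\begin{equation}\label{eq:model}
H(\tau)=D\cdot\sigma+\eps\big(\cos\tau\,\sigma_1+m(y)\sin\tau\,\sigma_2\big).
\end{equation}
The coupling $\eps$ is the amplitude of the vector potential divided by the frequency. An interface is formed by reversing the handedness of the light, that is, the sign of $m(y)$.

Formula \eqref{eq:static} does not apply to \eqref{eq:model}. The two halves of the Dirac cone resonate at quasi-energy zero on each circle $|\xi|=\ell$, $\ell=1,2,\dots$. The gaps opened on these circles shrink to zero, so that no spectral gap remains. Moreover, every quasi-energy window contains states of arbitrarily large momentum.

One way out is to keep only the temporal harmonics $|k|\le n$. This gives the replica models $\Hh_n$. Perez-Piskunow, Foa Torres and Usaj \cite{PFU} found their nested gaps, and the charge carried by each circle, by formal perturbation theory. Bal and Massatt \cite{BM} proved that the replica models approximate the evolution. They also showed that, for small $\eps$ and nearly circular light, $\Hh_n$ has a quantized conductivity governed by the bulk-difference invariant $1-2n(n+1)$. Since these integers diverge, they concluded that no conductivity can be attached to $H(\tau)$ itself. They argued heuristically that the system should instead run through the replica values one after the other as the time scale increases.

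\medskip

The purpose of this paper is to construct the conductivity of $H(\tau)$ and to derive the cascade from it. We use the time-averaged current considered in \cite[Section 2]{BM}, but evaluate it in an exact periodic state of the full equation, with quasi-energies distributed according to $T\varphi'(TE)$. The parameter $T$ is the time needed to prepare this state. Call the result $\sigma_I(T)$.

We first prove that $\sigma_I(T)$ exists and is a difference of two bulk quantities (Theorem \ref{thm:BIC}). This requires no gap and no smallness, and any smooth periodic perturbation may be added along the whole interface. Next, for every elliptical polarization with $m(y)$ passing from negative to positive values, and for every $n\ge1$, we show that
\begin{equation}\label{eq:intro1}
2\pi\sigma_I(T)=1-2n(n+1)+o(1)\qquad\text{when }\eps\to0\text{ and }\eps^{-2n}\ll T\ll\eps^{-2n-2}
\end{equation}
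(Theorem \ref{thm:cascade}). All replica invariants are thus plateaus of one observable of the true dynamics.

For circular light we go beyond perturbation theory. An exact identity reduces $\sigma_I(T)$ to the density of states (Theorem \ref{thm:exact}). For every fixed $\eps>0$ outside a discrete set, it yields
\begin{equation}\label{eq:intro2}
2\pi\sigma_I(T)=c(\eps)-\sum_{\ell\ge1}4\ell\,\Theta(Tg_\ell)+o(1)\quad\text{as }T\to\infty,
\qquad g_\ell\sim\frac1{2\pi}\Big(\frac{e^2\eps}{4\ell}\Big)^{2\ell},
\end{equation}
with an explicit constant $c(\eps)$ and an explicit profile $\Theta$ going from $0$ to $1$ (Theorem \ref{thm:stair}). In particular the cascade never ends, and $|2\pi\sigma_I(T)|\sim\frac12(\log T/\log\log T)^2$.

\medskip

The bulk-edge correspondence for driven systems is known on lattices, in a spectral gap \cite{RLBL,SS,GT} or a mobility gap \cite{ST}. In the continuum, Sagiv and Weinstein \cite{SW} established an effective gap for band-limited wave packets, and Hameedi, Sagiv and Weinstein \cite{HSW} studied the radiative decay of forced edge states. Neither work assigns a current to the full equation.

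The closest precedent for Theorem \ref{thm:BIC} concerns static systems. Cornean, Moscolari and Teufel \cite{CMT} proved, without any gap, that the total edge current equals the bulk magnetization; see \cite{CMS} for Dirac operators. We take from them the cutoff in $y$ and the idea, which goes back to St\v reda \cite{Streda}, of differentiating with respect to a magnetic field. The role of magnetization in Floquet systems is also recognized in physics \cite{DFM,NRLBR,TTKM,PUG}. The proofs in \cite{CMT,CMS} rely on ellipticity and on occupation functions that decay at high energy. We have neither, and we use instead the smoothness of the propagator inside the light cone.

Section \ref{sec:cond} constructs the conductivity and proves the correspondence. Section \ref{sec:cascade} proves \eqref{eq:intro1}, where the main difficulty is to control infinitely many resonances at once. Section \ref{sec:circ} treats circular polarization at arbitrary coupling.

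\section{Interface conductivity of the driven equation}\label{sec:cond}

We write $\bx=(x,y)$ and consider
\begin{equation}\label{eq:H}
H(\tau)=D\cdot\sigma+V(\tau,\bx),\qquad V=V_\pm(\tau):=A_\pm(\tau)\cdot\sigma\quad\text{for }\pm y\ge y_0 .
\end{equation}
The Hermitian matrix $V$ is smooth, $2\pi$-periodic in $\tau$, and bounded together with all its derivatives. Inside the strip $|y|<y_0$ it is otherwise arbitrary. The mean over $\tau\in[0,2\pi]$ is denoted by $\aver{\cdot}$, the operator trace by $\Tr$ and the matrix trace by $\tr$. The exponent $N$ and the constant $C$ may change from line to line.

\subsection{Time evolution}

Let $U(\tau,s)$ be the propagator of $H(\tau)$. For a real Schwartz function $f=\varphi'$, set $\hat f(t)=\int f(E)e^{itE}dE$ and
\begin{equation}\label{eq:rho}
f^\per(E)=\sum_{k\in\Zm}f(E+k)=\sum_{t\in2\pi\Zm}\hat f(t)e^{-itE},\qquad
\rho(\tau)=\sum_{t\in2\pi\Zm}\hat f(t)\,U(\tau+t,\tau).
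\end{equation}
Then $\rho$ is a periodic solution of $i\partial_\tau\rho=[H(\tau),\rho]$ in which the quasi-energy $E$ has occupation $f^\per(E)$. It is the untruncated version of the density used in \cite[Section 2.2]{BM}. Choose $\chi,\kappa\in C_c^\infty(\Rm)$ equal to $1$ on $[-1,1]$, and define
\begin{equation}\label{eq:def}
\sigma_I[f]=\lim_{L\to\infty}\lim_{\Lambda\to\infty}
\Baver{\Tr\ \chi(y/L)\,i[H(\tau),P]\,\kappa(|D|/\Lambda)\,\rho(\tau)} .
\end{equation}
Since $i[H,P]=P'(x)\sigma_1$, the operator is trace class for finite $L$ and $\Lambda$. When $\int f=1$ and $T\ge1$, we write
\[
f_T(E)=Tf(TE),\qquad \sigma_I(T)=\sigma_I[f_T].
\]

To see why $T$ is a time, take $f\ge0$ with $\hat f$ supported in $[-1,1]$. For the profile $f_T$, only times $|t|\le T$ enter \eqref{eq:rho}. By the Fej\'er--Riesz theorem, $\rho(0)=YY^*$ with $Y=\sum_{0\le t\le T}c_tU(0,-t)$. Thus $\rho$ is the covariance of the wave emitted by a spatially white random source that is pulsed once per period during a time $T$.

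The operators $U(\tau+t,\tau)$ are not smoothing. However, their singularities move at unit speed along straight lines, and so stay away from the diagonal when $t\neq0$. This mechanism is familiar from wave traces \cite{DG}. We need it with bounds that are polynomial in $t$, and we obtain them from the scaling vector field, as in \cite{Kl}.

\begin{lemma}\label{lem:kernel}
Let $V$ be a Hermitian potential, not necessarily periodic, that depends on a finite-dimensional parameter $\mu$ and has bounded derivatives of all orders in $(\tau,\bx,\mu)$. The kernel $G(t,z)=U(\tau+t,\tau)(\bx+z,\bx)$ is supported in $|z|\le|t|$. For every $k$ and every derivative $\partial^\alpha$ in $(\tau,\bx,\mu)$,
\[
\|\partial^\alpha G(t)\|_{H^{-2}(\Rm^2)}+\|\partial^\alpha G(t)\|_{C^k(|z|\le2)}\le C|t|^N,\qquad |t|\ge4 .
\]
Here $N$ depends only on $k,\alpha$, and $C$ depends in addition on bounds for finitely many derivatives of $V$.
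\end{lemma}

\begin{proof}
The support property is finite speed of propagation. Differentiating the equation twice in space and using unitarity shows that $U(\tau+t,\tau)$ has norm at most $C(1+|t|)^2$ on $H^2$. By duality the same holds on $H^{-2}$.

Let $\tilde V(t,z)=V(\tau+t,\bx+z)$, $\mathcal L=\partial_t+\sigma\cdot\nabla_z+i\tilde V$ and $Z=t\partial_t+z\cdot\nabla_z$. Then $\mathcal LG=0$, $G(0)=\delta_0I$, and
\[
\mathcal LZ=(Z+1)\mathcal L-i\big(\tilde V+(Z\tilde V)\big).
\]
Put $G_{j,\alpha}=Z^j\partial^\alpha G$. By induction, $\mathcal LG_{j,\alpha}$ is a combination of the $G_{j',\alpha'}$ with $j'+|\alpha'|<j+|\alpha|$. The coefficients and their derivatives are polynomially bounded in $t$ on $|z|\le|t|+1$. The initial value of $G_{j,\alpha}$ is $(-2)^j\delta_0I\in H^{-2}$ if $\alpha=0$, and is zero otherwise. Duhamel's formula and induction now bound every $\|G_{j,\alpha}(t)\|_{H^{-2}}$ by a polynomial in $|t|$.

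Eliminating $\partial_t$ between $Z$ and $\mathcal L$ gives
\[
(t^{-1}z-\sigma)\cdot\nabla_zG_{j,\alpha}=t^{-1}G_{j+1,\alpha}-\mathcal LG_{j,\alpha}+i\tilde VG_{j,\alpha}.
\]
The operator on the left is uniformly elliptic for $|z|\le3$ and $|t|\ge4$. Hence polynomial $H^s$ bounds for all the $G_{j,\alpha}$ on a disc in this region imply polynomial $H^{s+1}$ bounds on any smaller disc. We iterate and apply the Sobolev embedding.
\end{proof}

Let $g$ be any derivative of $G(t,\cdot)$ in $z$ and in the parameters. It is the sum of a smooth part and of a distribution supported in $|z|\ge1$, both polynomially bounded in $t$. Therefore, for $\psi\in C_c^\infty(\Rm^2)$ and $|t|\ge4$,
\begin{equation}\label{eq:UV}
\lim_{\Lambda\to\infty}\big(\psi(D/\Lambda)g\big)(0)=\psi(0)g(0),\qquad
\sup_{\Lambda\ge1}\big|\big(\psi(D/\Lambda)g\big)(0)\big|\le C|t|^N .
\end{equation}

Now fix $0<t\in2\pi\Zm$. For a Hermitian potential $V'$, let $U_\mu$ be the propagator of $H+\mu V'$, and define the response
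\[
R[V'](\tau,\bx)=\partial_\mu\big|_{\mu=0}\tr U_\mu(\tau+t,\tau)(\bx,\bx).
\]
It is linear and continuous in $V'$, and it depends on $V$ and $V'$ only within distance $t$ of $\bx$. In particular, it is defined for $V'=\ba(\bx)\cdot\sigma$ with any smooth vector field $\ba$. Since $H+\mu\nabla\phi\cdot\sigma=e^{-i\mu\phi}He^{i\mu\phi}$, we have
\begin{equation}\label{eq:gauge}
R[\nabla\phi\cdot\sigma]=0\qquad\text{for every smooth real }\phi(\bx).
\end{equation}
The next lemma replaces cyclicity of the trace.

\begin{lemma}\label{lem:cyclic}
If $V'$ is smooth, $t$-periodic in time and compactly supported in space, then for every $\tau$,
\[
\int R[V'](\tau,\bx)\,d\bx=-i\int_0^t\!\!\int\tr\big[V'(s,\bx)\,U(s+t,s)(\bx,\bx)\big]\,d\bx\,ds .
\]
\end{lemma}

\begin{proof}
The operator $k=U_\mu(\tau+t,\tau)$ satisfies $\partial_\tau k=-i[H+\mu V',k]$. Its kernel is smooth near the diagonal, and there the equation gives
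\[
\partial_\tau\tr k(\bx,\bx)+\nabla\cdot\tr\big(\sigma k(\bx,\bx)\big)=0 .
\]
The $\mu$-derivative of $k(\bx,\bx)$ has compact support. Hence $\int R[V']\,d\bx$ does not depend on $\tau$.

By a partition of unity, we may therefore assume that $V'$ is supported in $([\tau,\tau+\frac12]+t\Zm)\times\mathcal B$, where $\mathcal B$ is a disc of radius $\frac14$. Let $\chi_0$ be smooth, supported in the concentric disc of radius $1$, and equal to $1$ on the disc of radius $\frac45$. For $\tau\le s\le\tau+\frac12$, finite speed of propagation gives $1_{\mathcal B}U(s,\tau)\chi_0=1_{\mathcal B}U(s,\tau)$. By Duhamel's formula,
\[
\int R[V']\,d\bx=-i\int_\tau^{\tau+1/2}\Tr\big[\chi_0U(\tau+t,s)V'(s)\cdot1_{\mathcal B}U(s,\tau)\big]ds .
\]
By Lemma \ref{lem:kernel}, the factor $\chi_0U(\tau+t,s)V'(s)$ has a smooth compactly supported kernel, so it is trace class, uniformly in $s$. We may thus move $1_{\mathcal B}U(s,\tau)$ to the left. Since $U(s,\tau)U(\tau+t,s)=U(s+t,s)$, the trace becomes $\Tr[1_{\mathcal B}U(s+t,s)V'(s)]$, as claimed.
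\end{proof}

\subsection{Bulk-interface correspondence}

For a bulk potential $V(\tau)$, let $D_\tau=-i\partial_\tau$ and
\[
\Hh(\xi)=D_\tau+\xi\cdot\sigma+V(\tau)
\]
on periodic spinors with inner product $\aver{\phi^*\psi}$. This is the infinite matrix whose truncations are the replica models. By Floquet's theorem, the propagator of $\xi\cdot\sigma+V(\tau)$ is
\begin{equation}\label{eq:floquet}
u(\tau,s)=\sum_{\alpha=1,2}e^{-iE_\alpha(\tau-s)}\phi_\alpha(\tau)\phi_\alpha(s)^*,
\end{equation}
where the periodic spinors $\phi_\alpha(\tau)$ are orthonormal at each $\tau$. The pairs $(E_\alpha+k,e^{ik\tau}\phi_\alpha)$, $k\in\Zm$, form an eigenbasis of $\Hh(\xi)$, which we denote by $(E_\beta,\phi_\beta)$. In all sums, $\alpha$ runs over two representatives and $\beta$ over the whole basis. Matrix elements are written $X_{\alpha\beta}$.

Let $F(E)=\sum_{0\ne t\in2\pi\Zm}\frac it\hat f(t)e^{-itE}$. This is the periodic primitive of $f^\per-\int f$ with mean zero. Its second divided difference is
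\[
F[E,E,E']=\frac{F(E')-F(E)-F'(E)(E'-E)}{(E'-E)^2}=\int_0^1(1-v)F''\big(E+v(E'-E)\big)dv .
\]
For periodic Hermitian matrices $X(\tau)$ and $Y(\tau)$, define
\begin{equation}\label{eq:omega}
\omega(X,Y)=\sum_{\alpha,\beta}F[E_\alpha,E_\alpha,E_\beta]\,\Imag(X_{\alpha\beta}Y_{\beta\alpha}).
\end{equation}
The sum converges absolutely by the Cauchy--Schwarz inequality, and $\omega$ is antisymmetric. The bulk quantity is
\begin{equation}\label{eq:W}
W=\lim_{\Lambda\to\infty}\frac1{2\pi}\int_{\Rm^2}\kappa(|\xi|/\Lambda)\,\omega(\sigma_1,\sigma_2)\,d\xi .
\end{equation}
Where $f$ is supported in a gap of $\Hh(\xi)$, the integrand is the usual Kubo density. Elsewhere it also contains the orbital moments of the occupied states, as in the lattice formulas of \cite{PUG}.

\begin{thm}\label{thm:BIC}
Let $H(\tau)$ be as in \eqref{eq:H} and let $f$ be a real Schwartz function. Then the limits \eqref{eq:def} and \eqref{eq:W} exist, and
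\[
2\pi\sigma_I[f]=W_+-W_-,
\]
where $W_\pm$ is computed from $V_\pm$. In particular, $\sigma_I[f]$ depends neither on $P,\chi,\kappa$ nor on the values of $V$ in the strip $|y|<y_0$. Moreover,
\begin{equation}\label{eq:cont}
|\sigma_I[f]|\le C\sum_{t\in2\pi\Zm}|t|^N|\hat f(t)| .
\end{equation}
\end{thm}

\begin{proof}
{\bf Step 1:} Removing the momentum cutoff.

Let $\ba_L=(P'(x)\chi(y/L),0)$ and insert \eqref{eq:rho} into \eqref{eq:def}. The term $t=0$ vanishes because $\tr\sigma_1=0$. By \eqref{eq:UV} and dominated convergence, the limit in $\Lambda$ equals
\[
\sum_{t\ne0}\hat f(t)I_t(L),\qquad I_t(L)=\Baver{\int\tr\big[\ba_L\cdot\sigma\ U(\tau+t,\tau)(\bx,\bx)\big]d\bx},
\]
and $|I_t(L)|\le CL|t|^N$. As $I_{-t}=\overline{I_t}$, it suffices to consider $t>0$. Lemma \ref{lem:cyclic} gives
\[
I_t(L)=\frac it\int\aver{R[\ba_L\cdot\sigma]}(\bx)\,d\bx .
\]

{\bf Step 2:} Moving the computation into the bulk.

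Let $L\ge y_0+2t+2$. If $|y|\le L-t-1$, then $\ba_L=\nabla P$ within distance $t+1$ of $\bx$, and the response vanishes by \eqref{eq:gauge}. If $\pm y\ge L-t-1$, the response only involves $V_\pm$. By translation invariance, its mean is then $w_\pm(\ba_L(\bx+\cdot))$, where $w_\pm$ is a vector-valued distribution that is supported in $|z|\le t$ and annihilates gradients. For $|z|<t+1$,
\[
\int_{\pm y\ge L-t-1}\ba_L(\bx+z)\,d\bx=(\text{const}\mp z_2,\,0).
\]
Up to a gradient this is $\pm\ba_0(z)$, where $\ba_0(z)=\frac12(-z_2,z_1)$ generates a unit magnetic field. Therefore
\[
I_t(L)=\frac it\big(c_+(t)-c_-(t)\big),\qquad c_\pm(t):=w_\pm(\ba_0).
\]
It follows that $\sup_{L\ge1}|I_t(L)|\le C|t|^{N+1}$. With $c_\pm(-t)=\overline{c_\pm(t)}$, dominated convergence yields
\begin{equation}\label{eq:series}
\sigma_I[f]=\sum_{t\ne0}\frac it\hat f(t)\big(c_+(t)-c_-(t)\big),
\end{equation}
and hence \eqref{eq:cont}.

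{\bf Step 3:} Computing $c_\pm(t)$.

We drop the sign. After a cutoff at distance $2t$, the field $\ba_0/t$ has derivatives bounded uniformly in $t$. Thus \eqref{eq:UV} applies to $g=\partial_\mu G$ at $\bx=0$, $\mu=0$, with $V'=\ba_0\cdot\sigma$. It gives
\begin{equation}\label{eq:ct}
c(t)=\lim_{\Lambda\to\infty}(2\pi)^{-2}\int\kappa(|\xi|/\Lambda)\gamma_t(\xi)\,d\xi,
\end{equation}
with a bound $C|t|^N$ that is uniform in $\Lambda$. Here $\gamma_t$ is the spatial Fourier transform of $\aver{\tr g}$.

Multiplication by $z_j$ becomes $i\partial_{\xi_j}$, and $i\partial_{\xi_j}u(s,\tau)=\int_\tau^su(s,s')\sigma_ju(s',\tau)ds'$. Duhamel's formula and periodicity then give
\[
\gamma_t=\frac i2\int_0^t(t-v)\big(C_{12}(v)-C_{21}(v)\big)dv,\qquad
C_{jk}(v)=\big\langle\tr\, u(\tau+t,\tau+v)\sigma_ju(\tau+v,\tau)\sigma_k\big\rangle .
\]
By \eqref{eq:floquet} and Parseval's identity,
\[
C_{jk}(v)=\sum_{\alpha,\beta}e^{-iE_\alpha(t-v)-iE_\beta v}(\sigma_j)_{\alpha\beta}(\sigma_k)_{\beta\alpha}.
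\]
For $e_t(E)=e^{-itE}$ we have $e_t[E,E,E']=-\int_0^t(t-v)e^{-iE(t-v)-iE'v}dv$. Hence $\gamma_t$ is the sum \eqref{eq:omega} for $(X,Y)=(\sigma_1,\sigma_2)$, with $F$ replaced by $e_t$. By conjugation, this formula and \eqref{eq:ct} extend to $t<0$. We multiply by $\frac it\hat f(t)$ and sum over $t$. The uniform bound in \eqref{eq:ct} allows us to exchange the sum with the limit, and \eqref{eq:series} becomes $2\pi\sigma_I=W_+-W_-$.
\end{proof}

The argument also tolerates disorder in the whole plane.

\begin{corollary}\label{cor:disorder}
Let $V^{\rm dis}$ be a random Hermitian potential that is $2\pi$-periodic in time, stationary in $\bx\in\Rm^2$, and has deterministic bounds on all derivatives. For $|\mu|\le1$, define $\sigma_I^\mu(T)$ by \eqref{eq:def} for $H+\mu V^{\rm dis}$, with the trace replaced by its expectation. Then $\sigma_I^\mu(T)$ exists, does not depend on $V$ in the strip, and satisfies $|\sigma_I^\mu(T)-\sigma_I(T)|\le C|\mu|T^N$.
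\end{corollary}

\begin{proof}
The expected bulk response is translation invariant, so Steps 1 and 2 give \eqref{eq:series} with $c_\pm$ replaced by expectations. Lemma \ref{lem:kernel}, used with two parameters, gives $|\partial_\mu c_\pm(t)|\le C|t|^N$. Finally, $\hat f_T(t)=\hat f(t/T)$.
\end{proof}

\section{Replica topologies and time scales}\label{sec:cascade}

We now consider monochromatic light in each bulk:
\begin{equation}\label{eq:mono}
V(\tau)=\eps\big(Be^{-i\tau}+B^*e^{i\tau}\big),\qquad
B=\begin{pmatrix}0&B_{12}\\B_{21}&0\end{pmatrix},\qquad m=|B_{12}|^2-|B_{21}|^2 .
\end{equation}
The model \eqref{eq:model} has $B_{12}=\frac12(1+m)$ and $B_{21}=\frac12(1-m)$. The condition $m\ne0$ excludes only linear polarization.

\subsection{Bulk calculations}

Conjugation by $\sigma_1$, combined with $\xi_2\to-\xi_2$, exchanges $B_{12}$ and $B_{21}$ and changes the sign of $\sigma_2$. Thus
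\begin{equation}\label{eq:reflect}
W\ \text{changes sign when $B_{12}$ and $B_{21}$ are exchanged.}
\end{equation}
We shall use polar coordinates $\xi=r(\cos\theta,\sin\theta)$, in which part of the integrand in \eqref{eq:W} is a radial derivative.

\begin{lemma}\label{lem:comm}
{\rm(i)} Let $K=D_\tau+r\sigma_1+V(\tau)$ and $S=\frac12\sigma_3+cD_\tau$ with $c\in\{0,1\}$. Let $\omega$ be computed from the eigenpairs of $K$. At every $r$ for which the eigenvalues are simple,
\[
\omega(\sigma_1,-i[S,K])=\partial_r\sum_\alpha F(E_\alpha)S_{\alpha\alpha}-c\sum_\alpha F'(E_\alpha)(\sigma_1D_\tau)_{\alpha\alpha}.
\]
{\rm(ii)} Let $\Gamma(\xi)=\sum_{0\ne t\in2\pi\Zm}\aver{\tr M_t(\tau,\xi)u(\tau+t,\tau)}$, where $M_t$ is affine in $\xi$ with coefficients $O(|t|^{-\infty})$. Then
\[
\lim_{\Lambda\to\infty}\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^\infty\kappa(r/\Lambda)\,\partial_r\Gamma\,dr\,d\theta=-\Gamma(0).
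\]
\end{lemma}

\begin{proof}
(i) Put $P_{\alpha\beta}=\Real((\sigma_1)_{\alpha\beta}S_{\beta\alpha})$. Since $(-i[S,K])_{\beta\alpha}=i(E_\beta-E_\alpha)S_{\beta\alpha}$, the left side is
\[
\sum_{\beta\ne\alpha}\frac{F(E_\alpha)-F(E_\beta)}{E_\alpha-E_\beta}P_{\alpha\beta}
+\sum_\alpha F'(E_\alpha)P_{\alpha\alpha}-\sum_\alpha F'(E_\alpha)\Real(\sigma_1S)_{\alpha\alpha}.
\]
For $\beta\ne\alpha$, $P_{\alpha\beta}$ is symmetric and is unchanged when both eigenvectors are multiplied by $e^{ik\tau}$. As $F$ is periodic, the first sum equals $2\sum_{\beta\ne\alpha}F(E_\alpha)P_{\alpha\beta}/(E_\alpha-E_\beta)$. By first-order perturbation theory, this is $\sum_\alpha F(E_\alpha)\partial_rS_{\alpha\alpha}$. Likewise $P_{\alpha\alpha}=S_{\alpha\alpha}\partial_rE_\alpha$. Finally, $\sigma_1\sigma_3$ is anti-Hermitian, so $\Real(\sigma_1S)_{\alpha\alpha}=c(\sigma_1D_\tau)_{\alpha\alpha}$.

(ii) An integration by parts gives $-\Gamma(0)-(2\pi\Lambda^2)^{-1}\int\psi(\xi/\Lambda)\Gamma\,d\xi$, where $\psi(\xi)=\kappa'(|\xi|)/|\xi|$. The last integral is bounded by \eqref{eq:UV}.
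\end{proof}

\subsection{The cascade}

\begin{thm}\label{thm:cascade}
Let $V_\pm$ be of the form \eqref{eq:mono} with $m_\pm\ne0$, and let $\int f=1$. For every $n\ge1$ there are $\eps_0,C>0$ such that, for $0<\eps\le\eps_0$ and $\eps^{-2n}\le T\le\eps^{-2n-2}$,
\[
\Big|2\pi\sigma_I(T)-\frac{\sgn m_+-\sgn m_-}2\,\big(1-2n(n+1)\big)\Big|
\le C\Big(\eps+\frac1{\eps^{2n}T}+(\eps^{2n+2}T)^2\Big).
\]
For $1\le T\le\eps^{-2}$ we have $|\sigma_I(T)|\le C(\eps+\eps^2T)$. The constants depend only on $n$, $f$ and $B_\pm$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:BIC} and \eqref{eq:reflect}, it suffices to estimate $W$ for one bulk with $m>0$. Throughout, $F$ is built from $f_T$, so that $\|F\|_\infty\le C$. We isolate a contribution of the point $\xi=0$, and divide the rest of the plane into annuli around the resonances $r=p/2$. We then show that an annulus contributes $-p$ if $p$ is even and its gap is much wider than $1/T$, and that the remaining annuli are negligible in total.

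\medskip
{\bf Step 1:} Rotating the spinor frame.

Conjugation by $e^{i\theta\sigma_3/2}$ transforms $\Hh(\xi)$ into
\[
K=D_\tau+r\sigma_1+\eps\big(B_\theta e^{-i\tau}+B_\theta^*e^{i\tau}\big),\qquad
B_\theta=\begin{pmatrix}0&B_{12}e^{i\theta}\\B_{21}e^{-i\theta}&0\end{pmatrix}.
\]
It also rotates the pair $(\sigma_1,\sigma_2)$, which does not affect an antisymmetric form. Hence $\omega(\sigma_1,\sigma_2)$ may be computed from $K$. Note that $\sigma_1=\partial_rK$ and $r\sigma_2=-i[\frac12\sigma_3,K]+\partial_\theta K$.

The monodromy $u(2\pi,0)$ lies in $SU(2)$. Its trace is analytic in $r$ and equals $2\cos2\pi r+O(\eps)$. For each $\theta$, the eigenvalues of $K$ are therefore simple outside a discrete set of $r$. Lemma \ref{lem:comm} with $c=0$ gives
\begin{equation}\label{eq:split}
W=-\Gamma(0)+\lim_{\Lambda\to\infty}\frac1{2\pi}\iint\kappa(r/\Lambda)\,\omega(\partial_rK,\partial_\theta K)\,dr\,d\theta,\qquad
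\Gamma=\tfrac12\sum_\alpha F(E_\alpha)(\sigma_3)_{\alpha\alpha}.
\end{equation}
For $p=0,1,2,\dots$, let $I_p=\{r\ge0:|r-\frac p2|\le\frac14\}$ and
\[
w_p=\frac1{2\pi}\int_0^{2\pi}\!\!\int_{I_p}\omega(\partial_rK,\partial_\theta K)\,dr\,d\theta .
\]
In Steps 2--4, all constants are independent of $p$, $\eps$ and $T$.

\medskip
{\bf Step 2:} An exact $2\times2$ reduction on $I_p$.

Let $v_\pm=(1,\pm1)^t/\sqrt2$, and embed $\Cm^2$ isometrically by $\iota v_+=v_+$ and $\iota v_-=e^{ip\tau}v_-$. At $\eps=0$ we have $(K-\frac p2)\iota=\iota(r-\frac p2)\sigma_1$. Let $\Pi$ be the Riesz projection of $K$ for the circle $|z-\frac p2|=\frac12$, and set
\[
\mathcal G=\iota^*\Pi\iota,\qquad \Phi=\Pi\iota\,\mathcal G^{-1/2},\qquad
\mathfrak h=\mathcal G^{-1/2}\iota^*(K-\tfrac p2)\Pi\iota\,\mathcal G^{-1/2}.
\]
For complex $|r-\frac p2|\le\frac38$, the unperturbed resolvent on the circle has norm at most $8$. By the Neumann series, these objects are analytic and uniformly bounded for such $r$, for $|\Imag\theta|\le1$ and for complex $|\eps|\le\eps_1$, where $\eps_1$ does not depend on $p$.

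For real parameters, $\Phi$ is an isometry and $K\Phi=\Phi(\frac p2+\mathfrak h)$. The spectrum of $K$ has the form $\pm E+\Zm$, so it is symmetric about $\frac p2$. Thus $\mathfrak h=\sum_{j=1}^3h_j\sigma_j$ with $h\in\Rm^3$. For small $\eps$ we have $|h|\le\frac13$ and $\partial_rh_1\ge\frac12$ on $I_p$. We choose the representatives $E_\alpha=\frac p2\pm|h|$. All other eigenvalues, which we call far, are at distance at least $\frac13$ from these two.

Let $\gamma=v_+^*\mathfrak hv_-=h_3+ih_2$. Each factor of $\eps$ in the Neumann series shifts the harmonic by one. In the basis $v_\pm$, the off-diagonal entries of $\mathcal G$ and $\mathfrak h$ therefore vanish to order $p$ at $\eps=0$. For $p=0$, all first-order terms vanish. The Schwarz lemma and Cauchy's estimates give
\begin{equation}\label{eq:nu}
|\gamma|+|\partial_r\gamma|+|\partial_\theta\gamma|\le\nu_p,\qquad \nu_0=C\eps^2,\quad \nu_p=(C\eps)^p\ \ (p\ge1).
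\end{equation}

{\bf Step 3:} The far eigenvalues.

For an operator $X$, let $[X]^2=\sum_\alpha\sum_{\beta\text{ far}}|X_{\alpha\beta}|^2/(E_\alpha-E_\beta)^2$. This seminorm satisfies
\[
[X]\le C\|X\|,\qquad \big[\,[K,X]\,\big]\le C\|X\|,\qquad [X]\le3\big[\,[K,X]\,\big].
\]
We claim that
\begin{equation}\label{eq:adiab}
[\sigma_1]\le C\eps/(1+p^2).
\end{equation}
For $p=0$ this follows from $\|[K,\sigma_1]\|\le C\eps$. Let $p\ge1$, so that $r\ge p/4$. If $X(\tau)$ anticommutes with $\sigma_1$, then $[K,\sigma_1X]=2rX+O(\|X\|_{C^1})$, and hence $[X]\le C\|X\|_{C^1}/r$. Write the potential in $K$ as $\eps(A_1\sigma_1+A_2\sigma_2)$, and put $Q=\sigma_1+\eps A_2\sigma_2/r$. Then $K=D_\tau+rQ+\eps A_1\sigma_1$, so that
\[
[K,Q]=\frac{i\eps}r\big(2\eps A_1A_2\sigma_3-(\partial_\tau A_2)\sigma_2\big).
\]
Both $\sigma_1-Q$ and $[K,Q]$ anticommute with $\sigma_1$ and are $O(\eps/r)$ in $C^1$. Thus $[\sigma_1]\le[\sigma_1-Q]+3\big[\,[K,Q]\,\big]\le C\eps/r^2$, which proves \eqref{eq:adiab}.

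For far $\beta$, we have $|F[E_\alpha,E_\alpha,E_\beta]|\le C(1+|F'(E_\alpha)|)/|E_\alpha-E_\beta|$. Moreover, $|F'(E_\alpha)|\le C+CT(1+T|h_1|)^{-2}$, which has a bounded integral over $I_p$. Since $\|\partial_\theta K\|\le C\eps$, the Cauchy--Schwarz inequality shows that the far terms contribute $O(\eps^2/(1+p^2))$ to $w_p$.

We also have $\|\partial_r\Pi\|\le2[\sigma_1]$ and $\|\partial_\theta\Pi\|\le C\eps$. As $\iota$ is constant,
\begin{equation}\label{eq:frame}
\|\partial_r\Phi\|\le C\eps/(1+p^2),\qquad\|\partial_\theta\Phi\|\le C\eps .
\end{equation}

{\bf Step 4:} The resonant pair.

For $j\in\{r,\theta\}$, differentiating $K\Phi=\Phi(\frac p2+\mathfrak h)$ gives $\Phi^*(\partial_jK)\Phi=\partial_j\mathfrak h+[\Phi^*\partial_j\Phi,\mathfrak h]$. The Pauli vector of this matrix is $X_j=\partial_jh+\mathcal A_j\times h$, with $|\mathcal A_j|\le2\|\partial_j\Phi\|$. When $\alpha$ is the lower and $\beta$ the upper state of the pair, the imaginary part in \eqref{eq:omega} is $-h\cdot(X_r\times X_\theta)/|h|$. The pair therefore contributes
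\[
-\frac{\Psi_p(|h|)}{2|h|^3}\,h\cdot(X_r\times X_\theta),\qquad
\Psi_p(v)=\int_{-v}^vf_T^\per(\tfrac p2+s)\,ds-v\sum_\pm f_T^\per(\tfrac p2\pm v),
\]
and nothing where $h=0$. The function $\Psi_p$ is the error of the trapezoidal rule. Let $\delta_p=1/T$ for even $p$ and $\delta_p=1$ for odd $p$. Since $f$ is a Schwartz function, for $0<v\le\frac13$ we have
\begin{equation}\label{eq:Psi}
|\Psi_p(v)|\le\frac{Cv^3}{(\delta_p+v)^3},\qquad\text{and}\qquad|\Psi_p(v)-1|\le\frac C{Tv}\quad\text{for even }p .
\end{equation}
By \eqref{eq:nu}, $|h\times\partial_jh|\le C\nu_p$ and $|h\cdot(\partial_rh\times\partial_\theta h)|\le C\nu_p^2$. Together with \eqref{eq:frame}, this gives
\begin{equation}\label{eq:triple}
h\cdot(X_r\times X_\theta)=h\cdot(\partial_rh\times\partial_\theta h)+O\Big(\eps\nu_p|h|+\frac{\eps^2|h|^3}{1+p^2}\Big).
\end{equation}
Let $d_p=\delta_p+\min|h|$, where the minimum is over the annulus. Since $\partial_rh_1\ge\frac12$, we have $\int_{I_p}(\delta_p+|h|)^{-k}dr\le Cd_p^{1-k}$ for $k\ge2$. We conclude that
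\begin{equation}\label{eq:wp}
w_p=-\frac1{4\pi}\iint\Psi_p(|h|)\frac{h\cdot(\partial_rh\times\partial_\theta h)}{|h|^3}\,dr\,d\theta+O\Big(\frac{\eps\nu_p}{d_p}+\frac{\eps^2}{1+p^2}\Big),
\end{equation}
and that the integral is $O(\nu_p^2/d_p^2)$.

These bounds are summable in $p$ and were proved for absolute values of the integrands. So \eqref{eq:split} reads $W=-\Gamma(0)+\sum_pw_p$. Using only $d_p\ge\delta_p$, we obtain for each fixed $n\ge0$
\begin{equation}\label{eq:tail}
\sum_{p\text{ odd}}|w_p|+\sum_{p\text{ even},\ p>2n}|w_p|\le C_n\big(\eps^2+(\eps^{2n+2}T)^2\big).
\end{equation}

{\bf Step 5:} The annuli with $p=2,4,\dots,2n$.

Constants may now depend on $n$. At order $\eps^p$, the only way to pass from harmonic $p$ to harmonic $0$ is to apply $B_\theta e^{-i\tau}$ exactly $p$ times. The residue at $z=\frac p2$ gives
\[
\gamma=\eps^p\big(\eta(\theta)+O(|r-\tfrac p2|+\eps)\big),\qquad
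\eta=v_+^*B_\theta\prod_{k=1}^{p-1}\Big[\big(\tfrac p2-k-\tfrac p2\sigma_1\big)^{-1}B_\theta\Big]v_-,
\]
with $k$ increasing from left to right. The factors $\mathcal G^{-1/2}$ affect only the remainder, because the diagonal entries of $\iota^*(K-\frac p2)\Pi\iota$ are $O(|r-\frac p2|+\eps)$.

We claim that $\eta$ never vanishes. Let $J(\psi)=\psi^*\sigma_3\psi$. If $\psi\ne0$ and $J(\psi)\le0$, then $m>0$ implies
\[
J(B_\theta\psi)=|B_{12}|^2|\psi_2|^2-|B_{21}|^2|\psi_1|^2>0 .
\]
Each inverse matrix in the product reverses the sign of $J$, since $(a-b\sigma_1)\sigma_3(a-b\sigma_1)=(a^2-b^2)\sigma_3$ and $|\frac p2-k|<\frac p2$. Starting from $J(v_-)=0$, we end with a vector on which $J>0$. This vector is not a multiple of $v_-$, so $\eta\ne0$. When $B_{21}=0$, $\eta$ is a multiple of $e^{ip\theta}$. Deforming $B_{21}$ to zero shows that $\eta$ always has winding number $p$.

Hence there is $c>0$ such that, for small $\eps$ and $|r-\frac p2|\le c$, we have $|\gamma|\ge c\eps^p$ and $\gamma$ winds $p$ times. On the rest of $I_p$ we have $|h|\ge c/2$, and this part contributes $O(\eps^{2p})$ to the integral in \eqref{eq:wp}. In particular $d_p\ge c\eps^p$, so the remainder in \eqref{eq:wp} is $O(\eps)$.

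By \eqref{eq:Psi}, replacing $\Psi_p$ by $1$ costs at most $CT^{-1}\eps^{2p}\iint|h|^{-4}dr\,d\theta\le C/(\eps^pT)$. Where $\gamma\ne0$,
\[
\frac{h\cdot(\partial_rh\times\partial_\theta h)}{|h|^3}\,dr\wedge d\theta=d\Big(\frac{h_1}{|h|}\Big)\wedge d\arg\gamma .
\]
At $r=\frac p2\pm c$ we have $h_1/|h|=\pm1+O(\eps^{2p})$ and $|\partial_\theta\arg\gamma|\le C$. By Stokes' theorem, the integral of this form is $4\pi p+O(\eps^{2p})$. Therefore
\begin{equation}\label{eq:resolved}
w_p=-p+O\big(\eps+(\eps^pT)^{-1}\big).
\end{equation}

{\bf Step 6:} The Dirac point.

For $p=0$ and $r=0$, the Neumann series gives $\mathfrak h=\eps^2(B_\theta^*B_\theta-B_\theta B_\theta^*)+O(\eps^3)=-m\eps^2\sigma_3+O(\eps^3)$. Thus on $I_0$,
\[
h=(r,0,-m\eps^2)+O(\eps^2r+\eps^3),
\]
and $\partial_\theta h$ obeys the same bound as the remainder. It follows that $|h|\ge c(r+\eps^2)$ and $|\partial_\theta h|\le C\eps|h|$. The main term in \eqref{eq:triple} is then itself $O(\eps\nu_0|h|)$, and so $w_0=O(\eps)$.

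At $r=0$, the upper and lower states have $(\sigma_3)_{\alpha\alpha}=\mp(1+O(\eps))$, and these two numbers sum to zero. Hence
\[
-\Gamma(0)=\tfrac12\big(F(|h|)-F(-|h|)\big)(1+O(\eps)),\qquad|h|=m\eps^2+O(\eps^3).
\]
This is $\frac12+O(\eps+(\eps^2T)^{-1})$ if $T\ge\eps^{-2}$, and it is $O(\eps^2T)$ if $T\le\eps^{-2}$.

In the first case, \eqref{eq:tail} and \eqref{eq:resolved} give $W=\frac12-n(n+1)$ up to the stated error. In the second case, we use \eqref{eq:tail} with $n=0$.
\end{proof}

\begin{remark}
For $m_+>0>m_-$, the successive plateaus are $0,-3,-11,-23,\dots$. By Corollary \ref{cor:disorder}, each one survives bulk disorder whose strength is a sufficiently high power of $\eps$. The value $1$ of the effective $2\times2$ model does not form a plateau, because the gaps at $\xi=0$ and at $|\xi|=1$ both have order $\eps^2$. That model describes states restricted to small momenta, whereas $\rho$ is restricted only in quasi-energy.
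\end{remark}

\begin{remark}
The replica conductivities are reported in \cite{BM} with the opposite overall sign. This sign changes with the handedness of the light. Ours is derived above for \eqref{eq:model}, and its central term agrees with the static example of the introduction for the effective mass $M=-\eps^2m(y)$.
\end{remark}

\section{Circular polarization at arbitrary coupling}\label{sec:circ}

In this section $\eps>0$ is arbitrary, $f$ is even, and
\[
V_\pm(\tau)=\eps(\cos\tau\,\sigma_1\pm\sin\tau\,\sigma_2).
\]
Constants may depend on $\eps$. Let $K=D_\tau+r\sigma_1+V_+(\tau)$ and $S=\frac12\sigma_3+D_\tau$. A rotation of $\xi$ is now equivalent to a shift in time:
\begin{equation}\label{eq:rot}
\Hh(\xi)=e^{-i\theta S}Ke^{i\theta S},\qquad -i[S,K]=r\sigma_2 .
\end{equation}
The spectrum of $K$ is $\pm E(r)+\Zm$, where $E(r)\in[0,\frac12]$ is defined by $\tr u(2\pi,0)=2\cos2\pi E(r)$. We set
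\[
g_0=\sqrt{\eps^2+\tfrac14}-\tfrac12,\qquad g_\ell=\min_{|r-\ell|\le1/2}E(r)\quad(\ell\ge1).
\]

\subsection{An exact formula}

The conductivity turns out to be determined by the quasi-energies alone. Up to explicit terms, it is the change in the density of states caused by the light.

\begin{thm}\label{thm:exact}
For every $\eps>0$ and every even real Schwartz function $f$,
\begin{multline*}
2\pi\sigma_I[f]=4\lim_{\Lambda\to\infty}\int_0^\infty\kappa(r/\Lambda)\big[f^\per(E(r))-f^\per(r)\big]\,r\,dr\\
+\int_{-g_0}^{g_0}(1+2|E|)f^\per(E)\,dE-2\eps^2\int_\Rm f .
\end{multline*}
\end{thm}

\begin{proof}
By Theorem \ref{thm:BIC} and \eqref{eq:reflect}, $2\pi\sigma_I=2W_+$. By \eqref{eq:rot}, the integrand of $W_+$ is radial, and $r\omega(\sigma_1,\sigma_2)$ is given by Lemma \ref{lem:comm}(i) with $c=1$. The eigenvalues are simple for $r>0$, as shown in Proposition \ref{prop:gaps} below.

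Let $H_r(\tau)=r\sigma_1+V_+(\tau)$. We have $D_\tau\phi_\alpha=(E_\alpha-H_r)\phi_\alpha$ and $|\phi_\alpha(\tau)|=1$. Since $\sigma_1D_\tau$ is symmetric, taking real parts gives
\[
(\sigma_1D_\tau)_{\alpha\alpha}=E_\alpha(\sigma_1)_{\alpha\alpha}-\aver{r+\eps\cos\tau}=E_\alpha\partial_rE_\alpha-r .
\]
Let $F_1$ be the periodic primitive of $F$ with mean zero. We obtain
\[
r\omega(\sigma_1,\sigma_2)=2rF'(E(r))+\partial_r\Gamma,\qquad
\Gamma=\sum_\alpha\big[F(E_\alpha)(S_{\alpha\alpha}-E_\alpha)+F_1(E_\alpha)\big].
\]
Because $S_{\alpha\alpha}-E_\alpha=(\frac12\sigma_3-H_r)_{\alpha\alpha}$, the radial function $\Gamma$ has the form required in Lemma \ref{lem:comm}(ii). Thus
\begin{equation}\label{eq:Wexact}
W_+=\lim_{\Lambda\to\infty}\int_0^\infty2\kappa(r/\Lambda)F'(E(r))\,r\,dr-\Gamma(0).
\end{equation}

At $r=0$, the substitution $\psi=e^{-i\tau\sigma_3/2}\tilde\psi$ produces the constant Hamiltonian $\eps\sigma_1-\frac12\sigma_3$, with eigenvalues $\pm(g_0+\frac12)$. Hence $E_\alpha\equiv\pm g_0$ modulo $1$, and $(\frac12\sigma_3-H_0)_{\alpha\alpha}=\mp(g_0+\frac12)$. Using $F_1(g_0)+F_1(-g_0)-2F_1(0)=\int_{-g_0}^{g_0}(g_0-|E|)F'(E)dE$, we find
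\[
\Gamma(0)=2F_1(0)-\int_{-g_0}^{g_0}(\tfrac12+|E|)F'(E)\,dE .
\]
Formula \eqref{eq:Wexact} also holds for $\eps=0$, where the eigenvalues are simple for $2r\notin\Zm$ and $W_+=0$ by \eqref{eq:reflect}. We subtract that case. The theorem follows from $F'=f^\per-\int f$ and $g_0+g_0^2=\eps^2$.
\end{proof}

\subsection{The gaps at large momentum}

We need the shape of $E(r)$ near each integer. Parts (i) and (iii) below are counterparts of two classical facts on the Mathieu equation: Ince's theorem \cite{Ince} and the gap asymptotics of Harrell and Avron--Simon \cite{AS}. See \cite{AD} for a related one-dimensional Dirac operator. The tridiagonal form of $K$ used in the proof appears in \cite{PFU}.

\begin{prop}\label{prop:gaps}
Let $\eps>0$.

{\rm(i)} For $r>0$ the eigenvalues of $K$ are simple. In particular $E(r)>0$, and $g_\ell>0$ for all $\ell$.

{\rm(ii)} There is $c_0>0$ such that, for large $\ell$, the interval $|r-\ell|\le c_0$ has a coordinate $s$ with
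\[
E(r)=\sqrt{g_\ell^2+s^2},\qquad r=\ell+s-\frac{\eps^2}{4(\ell+s)}+O(\ell^{-3}),\qquad r\,dr=\big(\ell+s+O(\ell^{-2})\big)ds .
\]
For large $r$ outside these intervals, $E(r)$ is bounded away from zero.

{\rm(iii)} As $\ell\to\infty$,
\[
g_\ell\sim\frac{2\ell\,(\eps\ell)^{2\ell}}{((2\ell)!)^2}\sim\frac1{2\pi}\Big(\frac{e^2\eps}{4\ell}\Big)^{2\ell}.
\]
\end{prop}

\begin{proof}
(i) For $\phi=\sum_k(a_k,b_k)^te^{ik\tau}$, the equation $K\phi=g\phi$ reads
\begin{equation}\label{eq:jacobi}
(k-g)a_k+rb_k+\eps b_{k+1}=0,\qquad(k-g)b_k+ra_k+\eps a_{k-1}=0 .
\end{equation}
In the ordering $\dots,b_k,a_k,b_{k+1},\dots$, this is a real Jacobi matrix with off-diagonal entries $r$ and $\eps$. The Wronskian of two square-summable solutions is constant and tends to zero, so the solutions are proportional. If $E(r)=0$, then $0$ would be a double eigenvalue.

\smallskip
(ii) Let $r$ be complex with $|r-\ell|\le1$. In the basis $(v_+,-iv_-)$, the matrix $H_r$ has diagonal entries $\pm a$ and off-diagonal entries $b$, where $a=r+\eps\cos\tau$ and $b=\eps\sin\tau$. The substitution $\psi_2\to\psi_2+w\psi_1$, with $w(\tau)$ periodic, replaces it by
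\[
\begin{pmatrix}a+bw&b\\ b-2aw-bw^2-iw'&-a-bw\end{pmatrix}.
\]
Take $w=\sum_{j=1}^3w_jr^{-j}$ with
\[
2w_1=b,\qquad2w_2=-iw_1'-2\eps\cos\tau\,w_1,\qquad2w_3=-iw_2'-2\eps\cos\tau\,w_2-bw_1^2 .
\]
The lower left entry is then $O(\ell^{-3})$. The triangular system obtained by dropping it has a bounded propagator over one period. Since $\aver{bw_1}=\eps^2/4$ and $\aver{bw_2}=0$,
\begin{equation}\label{eq:disc}
\tfrac12\tr u(2\pi,0)=\cos2\pi\lambda+O(\ell^{-3}),\qquad\lambda:=r+\frac{\eps^2}{4r}-\ell .
\end{equation}
The upper right entry of the triangular propagator is an oscillatory integral, which is $O(\ell^{-1})$ after one integration by parts. Therefore
\begin{equation}\label{eq:uas}
u(\tau,0)=e^{-i(r\tau+\eps\sin\tau)\sigma_1}+O(\ell^{-1}),\qquad0\le\tau\le2\pi .
\end{equation}

The function $z\mapsto\cos2\pi\sqrt z$ has an analytic inverse near $z=0$. By \eqref{eq:disc}, $E^2$ is thus analytic in $\lambda$ on a fixed small disc, where $E^2=\lambda^2+O(\ell^{-3})$. By Cauchy's estimates, it has a unique critical point $\lambda_0=O(\ell^{-3})$ in a smaller disc. This point is real, and its critical value is $g_\ell^2=O(\ell^{-3})$. Taylor's formula gives $E^2-g_\ell^2=(\lambda-\lambda_0)^2(1+e(\lambda))$ with $e=O(\ell^{-3})$ in $C^1$. Put $s=(\lambda-\lambda_0)\sqrt{1+e}$, so that $s=\lambda+O(\ell^{-3})$ in $C^1$. Solving for $r$ gives the stated expansion in $C^1$, and the formula for $r\,dr$ follows. The last assertion of (ii) is immediate from \eqref{eq:disc}.

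\smallskip
(iii) Let $r=\ell+O(\ell^{-1})$ be the point $s=0$, and let $g=g_\ell$. Let $\phi$ be a normalized eigenvector for $g$ with real Fourier coefficients. Then $\tilde\phi=i\sigma_2\bar\phi$ has eigenvalue $-g$ and coefficients $(\tilde a_k,\tilde b_k)=(b_{-k},-a_{-k})$. Green's formula for \eqref{eq:jacobi} on the half-line $a_0,b_1,a_1,\dots$ gives
\begin{equation}\label{eq:green}
2g\,\Sigma=r(a_0^2+b_0^2),\qquad\Sigma=a_0\tilde a_0+\sum_{k\ge1}(a_k\tilde a_k+b_k\tilde b_k).
\end{equation}
By \eqref{eq:uas},
\[
\phi=c_+e^{-i\ell\tau-i\eps\sin\tau}v_++c_-e^{i\ell\tau+i\eps\sin\tau}v_-+O(\ell^{-1}).
\]
At the minimum of $E$ we have $\aver{\phi^*\sigma_1\phi}=0$, so $|c_\pm|^2\to\frac12$. Recall that $e^{i\eps\sin\tau}=\sum_jJ_j(\eps)e^{ij\tau}$, where the $J_j$ are the Bessel functions. For fixed $j$, we deduce that as $\ell\to\infty$,
\begin{equation}\label{eq:bessel}
|\Sigma|\to\tfrac12,\qquad|b_{\ell-j}|\to\tfrac12|J_j(\eps)|,\qquad|\tilde b_{\ell-j}|\to\tfrac12|J_j(\eps)| .
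\end{equation}

It remains to relate $b_{\ell-j}$ to $(a_0,b_0)$. Fix $j$ large compared with $\eps$. Consider first any real solution of \eqref{eq:jacobi} with $b_0=1$ and $|a_0|\le1$. Put $k'=k-g$, $d_k=(r^2-k'^2)/(\eps r)$ and $z_k=a_{k-1}/b_k$. Then $b_1=-(\ell/\eps)(1+o(1))$ and $z_1=O(\ell^{-1})$. For $k\ge1$,
\[
\frac{b_{k+1}}{b_k}=-\Big(d_k-\frac{k'}rz_k\Big),\qquad z_{k+1}=\frac{(k'+\eps z_k)/r}{d_k-k'z_k/r}.
\]
For $1\le k<\ell-j$ we have $0\le k'\le r-\eps$ and $d_k\ge(\ell-k)/(2\eps)\ge2$. By induction, $|z_{k+1}|\le2/d_k\le1$. Hence $\sum_k|z_k|/d_k=O(1/j)$. Replacing $(r,g)$ by $(\ell,0)$ in $d_k$ makes relative errors whose sum is $O(\ell^{-1}\log\ell)$.

We apply this to the data $(a_0,b_0)=(\pm1,1)$ and use linearity. For arbitrary data we obtain
\[
(-1)^{\ell-j}b_{\ell-j}=M_j\Big(b_0+\big(O(j^{-1})+o(1)\big)(|a_0|+|b_0|)\Big),\qquad
M_j=\prod_{k=0}^{\ell-j-1}\frac{\ell^2-k^2}{\eps\ell}.
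\]
Here $o(1)$ refers to $\ell\to\infty$ at fixed $j$. The same estimate holds with $g$ replaced by $-g$. It therefore applies to $\tilde\phi$, for which $\tilde b_0=-a_0$.

Now $M_0/M_j\to j!\,(2/\eps)^j$ as $\ell\to\infty$, and $j!\,(2/\eps)^jJ_j(\eps)\to1$ as $j\to\infty$. With one large $j$, \eqref{eq:bessel} shows that $M_0(|a_0|+|b_0|)$ is bounded. Letting $\ell\to\infty$ and then $j\to\infty$, we find that $M_0|a_0|$ and $M_0|b_0|$ both tend to $\frac12$. By \eqref{eq:green}, $g_\ell\sim\ell/(2M_0^2)$. Since $M_0=(2\ell)!/(2(\eps\ell)^\ell)$, this is the first formula. Stirling's formula gives the second.
\end{proof}

\subsection{The infinite staircase}

Let $\int f=1$ and define the step profile
\[
\Theta(a)=1-\int_\Rm f\big(\sqrt{a^2+s^2}\big)\,ds .
\]
Since $f$ is an even Schwartz function, $\Theta(a)=O(a^2)$ as $a\to0$ and $\Theta(a)=1+O(a^{-\infty})$ as $a\to\infty$. We exclude the couplings for which $g_0$ is an integer, at which the gap at $\xi=0$ closes.

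\begin{thm}\label{thm:stair}
Fix $\eps>0$ with $\eps^2\notin\{k(k+1):k\ge1\}$, and let $c(\eps)=2\lceil g_0\rceil^2-1-\eps^2$. As $T\to\infty$,
\begin{equation}\label{eq:stair}
2\pi\sigma_I(T)=c(\eps)-\sum_{\ell\ge1}4\ell\,\Theta(Tg_\ell)+o(1).
\end{equation}
Consequently, as $n\to\infty$,
\begin{equation}\label{eq:plateau}
2\pi\sigma_I(T)=c(\eps)-2n(n+1)+o(1)\qquad\text{uniformly for}\quad\frac{\sqrt n}{g_n}\le T\le\frac1{n\,g_{n+1}},
\end{equation}
and the ratio of the endpoints of this window tends to infinity. Finally,
\[
2\pi\sigma_I(T)\sim-\frac12\Big(\frac{\log T}{\log\log T}\Big)^2 .
\]
\end{thm}

\begin{proof}
The hypothesis means that $g_0\notin\Zm$, so $E(0)>0$. By Proposition \ref{prop:gaps}, there are $\ell_0$ and $0<c_1<c_0/2$ such that $E(r)\ge c_1$ outside the intervals $|r-\ell|\le c_0$, $\ell\ge\ell_0$. We may also assume that $g_\ell\ge c_1$ for $1\le\ell<\ell_0$.

Let $0\le\zeta\le1$ be smooth, even, supported in $(-c_1,c_1)$ and equal to $1$ near $0$. Put $q=\zeta f_T$. Then $f_T-q=O(T^{-\infty})$ in every Schwartz seminorm. By \eqref{eq:cont}, we may apply Theorem \ref{thm:exact} to $q$ in place of $f_T$. As $T\to\infty$, the last two terms in that theorem tend to
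\[
\sum_{|k|<g_0}(1+2|k|)-2\eps^2=2\lceil g_0\rceil^2-1-2\eps^2 .
\]

We turn to the first term. Write $q_\ell(s)=q(\sqrt{g_\ell^2+s^2})$. The neighborhood of $r=0$ contributes $O(1/T)$. The neighborhood of $r=\ell$ with $1\le\ell<\ell_0$ contributes $-4\ell\int q=-4\ell\int(q-q_\ell)$. For $\ell\ge\ell_0$, Proposition \ref{prop:gaps}(ii) gives the contribution
\begin{multline*}
4\int\kappa\Big(\frac{r(s)}\Lambda\Big)\Big[(q_\ell-q)(s)\,(\ell+s)+O(\ell^{-2})\,q_\ell(s)\Big]ds\\
+4\int\Big[\kappa\Big(\frac{r(s)}\Lambda\Big)-\kappa\Big(\frac{\ell+s}\Lambda\Big)\Big]q(s)(\ell+s)\,ds .
\end{multline*}
The second term vanishes unless $\ell\asymp\Lambda$. In that range it equals $-\eps^2\Lambda^{-1}\kappa'(\ell/\Lambda)\int q+O(\Lambda^{-2})$. Its sum over $\ell$ therefore tends to $\eps^2\int q$ as $\Lambda\to\infty$.

At fixed $T$, the first term is $O(\ell g_\ell^2+\ell^{-2})$, which is summable. Since $q$ and $q_\ell$ are even, its limit in $\Lambda$ is
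\[
-4\ell\int(q-q_\ell)+O\Big(\ell^{-2}\int|q_\ell|\Big).
\]
The integrals $\int|q_\ell|$ are bounded uniformly in $T$ and $\ell$. Each tends to zero as $T\to\infty$, because $g_\ell>0$. The errors thus sum to $o(1)$. Finally, $f_T-q$ is even and $O(T^{-\infty})$, so $\int(q-q_\ell)=\Theta(Tg_\ell)+O(T^{-\infty}g_\ell^2)$. Adding all contributions proves \eqref{eq:stair}.

By Proposition \ref{prop:gaps}(iii), $g_{n+1}/g_n\sim(e\eps/4n)^2$. The ratio of the endpoints in \eqref{eq:plateau} is therefore of order $\sqrt n$. Inside the window,
\[
\sum_{\ell\le n}\ell\,|1-\Theta(Tg_\ell)|\le\frac{Cn}{(Tg_n)^4}\le\frac Cn,\qquad
\sum_{\ell>n}\ell\,|\Theta(Tg_\ell)|\le Cn(Tg_{n+1})^2\le\frac Cn .
\]
This proves \eqref{eq:plateau}. For general large $T$, choose $n$ with $g_{n+1}<1/T\le g_n$. The two sums are then $O(n)$, so $2\pi\sigma_I(T)=-2n^2+O(n)$. Since $\log T\sim2n\log n$, the last assertion follows.
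\end{proof}

For $0<\eps<\sqrt2$ we have $\lceil g_0\rceil=1$, and the late plateaus lie at $1-2n(n+1)-\eps^2+o(1)$. For every coupling covered by the theorem, the drop between consecutive plateaus is $4n+o(1)$.

\section{Conclusions}

The driven Dirac equation has an interface conductivity that is exactly independent of the interface, although the system has no gap. What the missing gap costs is independence of the profile $\varphi'$. A state of quasi-energy width $1/T$ treats as insulating the resonances whose gaps exceed $1/T$, and it receives their topological charges. The infinitely many remaining resonances are conducting, but at weak coupling their total current is small. The replica invariants are the plateaus produced in this way, and their divergence is a true growth of the current with $T$.

Two limitations should be kept in mind. First, as in \cite{CMT}, $\sigma_I$ is the total current, which includes the magnetization currents of the conducting states. We make no claim about a conductance measured between leads. We also do not treat the equilibration of a single wave packet by scattering among edge modes, which is part of the picture proposed in \cite{BM}.

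Second, the plateaus are not exact integers, as the offset $-\eps^2$ shows. This offset refers to the normalization in \eqref{eq:def}, in which the uniform state $\rho=I$ carries no current. Assigning another current to that state would shift all $\sigma_I(T)$ by one constant and leave the heights and positions of the steps unchanged.

In a real crystal the Dirac approximation holds only up to a finite momentum, and dissipation limits $T$, so only the first few steps can be relevant. Theorem \ref{thm:cascade} locates them at $T\asymp\eps^{-2},\eps^{-4},\dots$ in units of the inverse driving frequency.

\begin{thebibliography}{99}

\bibitem{AD} B.~Anahtarci and P.~Djakov, \emph{Asymptotics of spectral gaps of 1D Dirac operator with two exponential terms potential}, arXiv:1312.2219.

\bibitem{AS} J.~Avron and B.~Simon, \emph{The asymptotics of the gap in the Mathieu equation}, Ann. Physics 134 (1981), 76--84.

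\bibitem{B19} G.~Bal, \emph{Continuous bulk and interface description of topological insulators}, J. Math. Phys. 60 (2019), 081506.

\bibitem{B22} G.~Bal, \emph{Topological invariants for interface modes}, Comm. Partial Differential Equations 47 (2022), 1636--1679.

\bibitem{B26} G.~Bal, \emph{Interface currents of magnetized differential systems: quantization and bulk-interface correspondence}, arXiv:2611.29719.

\bibitem{BM} G.~Bal and D.~Massatt, \emph{Multiscale invariants of Floquet topological insulators}, arXiv:2101.06330.

\bibitem{CMS} H.~D. Cornean, M.~Moscolari and K.~S. S{\o}rensen, \emph{Bulk-edge correspondence for unbounded Dirac-Landau operators}, arXiv:2208.02218.

\bibitem{CMT} H.~D. Cornean, M.~Moscolari and S.~Teufel, \emph{From orbital magnetism to bulk-edge correspondence}, arXiv:2107.13456.

\bibitem{DFM} J.~P. Dahlhaus, B.~M. Fregoso and J.~E. Moore, \emph{Magnetization signatures of light-induced quantum Hall edge states}, arXiv:1408.6811.

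\bibitem{DG} J.~J. Duistermaat and V.~W. Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. 29 (1975), 39--79.

\bibitem{GT} G.~M. Graf and C.~Tauber, \emph{Bulk-edge correspondence for two-dimensional Floquet topological insulators}, Ann. Henri Poincar\'e 19 (2018), 709--741.

\bibitem{HSW} S.~N. Hameedi, A.~Sagiv and M.~I. Weinstein, \emph{Radiative decay of edge states in Floquet media}, arXiv:2201.11219.

\bibitem{Ince} E.~L. Ince, \emph{A proof of the impossibility of the coexistence of two Mathieu functions}, Proc. Cambridge Philos. Soc. 21 (1922), 117--120.

\bibitem{Kl} S.~Klainerman, \emph{Uniform decay estimates and the Lorentz invariance of the classical wave equation}, Comm. Pure Appl. Math. 38 (1985), 321--332.

\bibitem{NRLBR} F.~Nathan, M.~S. Rudner, N.~H. Lindner, E.~Berg and G.~Refael, \emph{Quantized magnetization density in periodically driven systems}, arXiv:1610.03590.

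\bibitem{OA} T.~Oka and H.~Aoki, \emph{Photovoltaic Hall effect in graphene}, Phys. Rev. B 79 (2009), 081406.

\bibitem{PUG} L.~Peralta Gavensky, G.~Usaj and N.~Goldman, \emph{The St\v reda formula for Floquet systems: topological invariants and quantized anomalies from Ces\`aro summation}, arXiv:2408.13576.

\bibitem{PFU} P.~M. Perez-Piskunow, L.~E.~F. Foa Torres and G.~Usaj, \emph{Hierarchy of Floquet gaps and edge states for driven honeycomb lattices}, Phys. Rev. A 91 (2015), 043625.

\bibitem{RLBL} M.~S. Rudner, N.~H. Lindner, E.~Berg and M.~Levin, \emph{Anomalous edge states and the bulk-edge correspondence for periodically driven two-dimensional systems}, Phys. Rev. X 3 (2013), 031005.

\bibitem{SS} C.~Sadel and H.~Schulz-Baldes, \emph{Topological boundary invariants for Floquet systems and quantum walks}, Math. Phys. Anal. Geom. 20 (2017), no.~4.

\bibitem{SW} A.~Sagiv and M.~I. Weinstein, \emph{Effective gaps in continuous Floquet Hamiltonians}, arXiv:2105.00958.

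\bibitem{ST} J.~Shapiro and C.~Tauber, \emph{Strongly disordered Floquet topological systems}, arXiv:1807.03251.

\bibitem{Streda} P.~St\v reda, \emph{Theory of quantised Hall conductivity in two dimensions}, J. Phys. C 15 (1982), L717--L721.

\bibitem{TTKM} G.~E. Topp, P.~T\"orm\"a, D.~M. Kennes and A.~Mitra, \emph{Orbital magnetization of Floquet topological systems}, arXiv:2201.07769.

\end{thebibliography}

\end{document}
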